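\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Fb}{\bar F}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dmet}{\mathsf{d}}

\begin{document}

\title{Necessary and sufficient conditions for Breiman's lemma on topological spaces}
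\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breiman's lemma describes the tail of a random element scaled by a regularly varying factor of index $\alpha$. Basrak, Milin\v{c}evi\'c and Molchanov proved it for dependent pairs on perfectly normal Lindel\"of spaces, assuming a bounded conditional moment of order $\alpha+\delta$. We remove the assumptions on the space and determine exactly which conditional moments can replace this one.

For independent pairs we decide exactly when a given moment condition, combined with a given tail condition, implies the lemma. In particular, a finite moment of order $\alpha$ and a negligible tail, both of which are necessary, are together sufficient only when one of them is sufficient alone. We identify both cases. Whenever our criteria fail, some real-valued product is not regularly varying at all. We also extend the sequential and polar characterisations of regular variation to arbitrary spaces, and settle a conjecture of the same authors on selections of random sets.
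\end{abstract}

\section{Preface}

\textit{Breiman's lemma.}
Let $\zeta$ be a positive random variable whose tail is regularly varying with index $-\alpha<0$, and let $Y\geq0$ be independent of $\zeta$. Breiman's lemma \cite{Br,CS} states that
\begin{equation}\label{eq:classical}
 \lim_{t\to\infty}\frac{\Prob{\zeta Y>t}}{\Prob{\zeta>t}}=\E Y^\alpha<\infty
\end{equation}
if $\E Y^{\alpha+\delta}<\infty$ for some $\delta>0$. Conversely, \eqref{eq:classical} forces the weaker properties
\begin{equation}\label{eq:necessary}
 \E Y^\alpha<\infty\qquad\text{and}\qquad \Prob{Y>t}=o(\Prob{\zeta>t}).
\end{equation}
By a theorem of Embrechts and Goldie \cite{EG}, the second property alone makes $\zeta Y$ regularly varying, possibly on a different scale.

\smallskip
\textit{Weaker moment assumptions.}
The closest earlier work on the gap between \eqref{eq:classical} and \eqref{eq:necessary} is by Denisov and Zwart \cite{DZ}. They found four supplementary conditions under which \eqref{eq:necessary} is enough; see \cite[Section~2]{HM} for a list. The first two concern $\ell(t)=t^\alpha\Prob{\zeta>t}$ and require that $\ell$ is almost increasing, or that $\ell(e^x)$ is a subexponential density. The other two also strengthen the tail condition on $Y$. Conditions of this kind have been adapted to special dependence structures in \cite{MP,CW} and to infinite moments in \cite{Gao}. All these conditions are sufficient ones, and we know of no earlier description of the factors $\zeta$ for which \eqref{eq:necessary} implies \eqref{eq:classical}.

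\smallskip
\textit{Topological spaces.}
Basrak, Milin\v{c}evi\'c and Molchanov \cite{BMM} develop regular variation on a topological space with a scaling $T$ and an ideal of bounded sets. Their generalised Breiman lemma \cite[Lemma~3.6.4]{BMM} concerns $T_\zeta\eta$, where the random element $\eta$ may depend on $\zeta$. It requires a perfectly normal Lindel\"of space, an ideal generated by one modulus $\tau$, and a bound on $\E[\tau(\eta)^{\alpha+\delta}\mid\zeta]$. Their characterisations of regular variation by sequences \cite[Theorem~3.2.7]{BMM} and by polar coordinates \cite[Proposition~3.4.2]{BMM} assume a separation property of the space and tau-additivity of the tail measure.

\smallskip
\textit{Organisation and main new results.}
Section~\ref{sec:setting} fixes the setting, which allows any topological space and any family of continuous moduli. The main results are in Section~\ref{sec:breiman}.
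\begin{itemize}
\item Theorem~\ref{thr:dep} identifies all functions $\varphi$ that can replace $y^{\alpha+\delta}$ in the generalised Breiman lemma. For a Pareto factor, these are the functions with $\int_1^\infty y^{\alpha-1}\varphi(y)^{-1}\diff y<\infty$.
\item Theorem~\ref{thr:ind} gives the exact criterion for independent pairs subject to any moment condition and any tail condition.
\item Theorem~\ref{thr:dich} shows that \eqref{eq:necessary} is sufficient if and only if $\ell$ is almost increasing or $\Prob{\zeta\zeta'>t}=O(\Prob{\zeta>t})$ for an independent copy $\zeta'$ of $\zeta$.
\end{itemize}
Section~\ref{sec:char} removes the topological assumptions from the two characterisations of regular variation. Section~\ref{sec:examples} contains examples and deals with the conjecture from \cite[Section~4.7]{BMM} that every regularly varying random closed set has a regularly varying selection. We prove it for the two basic ideals on sets and show that it fails in general.

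\section{Scaling, ideals, and regular variation}\label{sec:setting}

\subsubsection*{Scaling and moduli}
Let $\XX$ be an arbitrary topological space. A \emph{scaling} is an action $(T_t)_{t>0}$ of the multiplicative group $(0,\infty)$ on $\XX$. Except in Theorem~\ref{thr:seq}, the map $(x,t)\mapsto T_tx$ is assumed to be continuous. Measures and random elements refer to the Baire $\sigma$-algebra. A separately continuous real function on $\XX\times(0,\infty)$ is measurable for the product $\sigma$-algebra, as is seen by discretising the second argument. Hence $T_\zeta\eta$ is a random element whenever $\eta$ is one and $\zeta$ is a positive random variable.

A \emph{modulus} is a continuous function $\tau:\XX\to[0,\infty)$ with $\tau(T_tx)=t\tau(x)$. Fix a family $\sT$ of moduli that is closed under finite maxima. It generates the ideal of all subsets of the sets $\{\tau>a\}$, $\tau\in\sT$, $a>0$. This is Condition~(B$_0$) of \cite[Section~2.3]{BMM}. A \emph{test function} is a bounded continuous function that vanishes outside one of these sets. Measures are assumed finite on the ideal, and only their values on the ideal matter. Vague convergence means convergence of the integrals of test functions.

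A measure $\nu$, or a random element with distribution $\nu$, is \emph{regularly varying} if
\[
 g(t)\int f(T_{1/t}x)\,\nu(\mathrm{d}x)\to\int f\diff\mu\quad\text{as } t\to\infty
\]
for all test functions $f$. Here $g(t)\to\infty$ is a measurable normalising function and the tail measure $\mu$ is non-trivial on the ideal. By \cite[Proposition~3.2.4]{BMM}, $g$ is then regularly varying with an index $\alpha>0$ and $\mu$ is homogeneous. In particular, $\mu(\{\tau=a\})=0$ for $a>0$.

Unless stated otherwise, $\R^d$ carries linear scaling and the norm as its modulus. If a real random variable $\xi$ is regularly varying, then
\begin{equation}\label{eq:balance}
 \lim_{t\to\infty}\Prob{\xi>t}/\Prob{|\xi|>t}\quad\text{exists.}
\end{equation}

\subsubsection*{The scaling factor}
In the rest of this section and in Section~\ref{sec:breiman}, $\zeta$ is a fixed positive random variable whose tail $\Fb(t)=\Prob{\zeta>t}$ is regularly varying with index $-\alpha<0$. Put
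\[
 g(t)=1/\Fb(t),\qquad \ell(t)=t^\alpha\Fb(t),\qquad r_t(y)=g(t)\Prob{\zeta y>t},\quad y\geq0.
\]
The function $r_t$ is non-decreasing and left-continuous. For each $y$ we have $r_t(y)\to y^\alpha$ and $\sup_{t\geq1}r_t(y)<\infty$. Let $\theta_\alpha$ be the measure on $(0,\infty)$ with $\theta_\alpha((s,\infty))=s^{-\alpha}$. We write $\E[Z;A]$ for $\E[Z\mathbf{1}_A]$.

Consider random elements $\eta$ in $\XX$, possibly defined on an extension of the probability space, that satisfy the following condition.
\begin{itemize}
\item[(L)] The conditional distribution of $\eta$ given $\zeta>t$ converges weakly to a probability measure $\sigma$ as $t\to\infty$.
\end{itemize}
If $\eta$ is independent of $\zeta$, then (L) holds with $\sigma$ being the distribution of $\eta$. The joint regular variation of $(\eta,\zeta)$ assumed in \cite[Lemma~3.6.4]{BMM} implies (L), after normalising $\sigma$. The next lemma gives the converse and replaces all arguments based on tau-additivity.

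\begin{lemma}\label{lem:product}
If \textup{(L)} holds, then, for all bounded continuous $f:\XX\times(0,\infty)\to\R$ and $\eps>0$,
\[
 g(t)\,\E[f(\eta,\zeta/t);\,\zeta>\eps t]\to\int_\eps^\infty\!\!\int f(y,s)\,\sigma(\mathrm{d}y)\,\theta_\alpha(\mathrm{d}s).
\]
\end{lemma}
\begin{proof}
For a bounded continuous $h$ on $\XX$ and $a>0$, (L) gives $g(t)\E[h(\eta);\zeta>at]\to a^{-\alpha}\int h\diff\sigma$. Take $\eps=s_0<\dots<s_m=b$ and let
\[
 h_j(y)=\max\{f(y,s)\colon s_{j-1}\leq s\leq s_j\}.
\]
These functions are continuous, since the intervals are compact. So the upper limit of the left-hand side is at most
\[
 \int\sum_{j=1}^m h_j(y)\,\theta_\alpha((s_{j-1},s_j])\,\sigma(\mathrm{d}y)+\|f\|_\infty b^{-\alpha}.
\]
Along a sequence of partitions with mesh tending to zero, the sum converges boundedly to $\int_\eps^bf(y,s)\,\theta_\alpha(\mathrm{d}s)$ for each $y$. Dominated convergence and letting $b\to\infty$ give the upper bound. The lower bound follows by considering $-f$.
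\end{proof}

\section{Randomly scaled elements}\label{sec:breiman}

\subsection{Reduction to the moduli}

\begin{definition}
A random element $\eta$ satisfying (L) has the \emph{Breiman property} if $\int\tau^\alpha\diff\sigma<\infty$ for all $\tau\in\sT$ and
\begin{equation}\label{eq:breiman}
 g(t)\,\E f(T_{\zeta/t}\eta)\to\int_0^\infty\!\!\int f(T_sy)\,\sigma(\mathrm{d}y)\,\theta_\alpha(\mathrm{d}s)
\end{equation}
for all test functions $f$.
\end{definition}

Let $\mu$ be the pushforward of $\sigma\otimes\theta_\alpha$ under $(y,s)\mapsto T_sy$, so that $\mu(\{\tau>a\})=a^{-\alpha}\int\tau^\alpha\diff\sigma$. If $\sigma(\{\tau>0\})>0$ for some $\tau\in\sT$, the Breiman property says that $T_\zeta\eta$ is regularly varying with normalising function $g$ and tail measure $\mu$. This is the conclusion of \cite[Lemma~3.6.4]{BMM}.

The truncation used below is standard. For real variables, conditions similar to \eqref{eq:trunc} appear in \cite{MRR} and \cite{KS}.

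\begin{proposition}\label{prop:trunc}
Under \textup{(L)}, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\eta$ has the Breiman property.
\item $g(t)\Prob{\zeta\tau(\eta)>t}\to\int\tau^\alpha\diff\sigma<\infty$ for all $\tau\in\sT$.
\item For all $\tau\in\sT$,
\begin{equation}\label{eq:trunc}
 \lim_{K\to\infty}\limsup_{t\to\infty}g(t)\,\Prob{\zeta\tau(\eta)>t,\ \zeta\leq t/K}=0.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\tau$ and let $R_K$ be the upper limit in \eqref{eq:trunc}. The set $\{(y,s)\colon s\tau(y)=1\}$ is null for $\sigma\otimes\theta_\alpha$. Apply Lemma~\ref{lem:product} to functions $k(s\tau(y))$, where continuous functions $k$ approximate $\mathbf{1}_{(1,\infty)}$ from above and below. This gives
\[
 g(t)\Prob{\zeta\tau(\eta)>t,\ \zeta>t/K}\to c_K=\int\min(\tau,K)^\alpha\diff\sigma,
\]
and so
\begin{equation}\label{eq:split}
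 \limsup_{t\to\infty}g(t)\Prob{\zeta\tau(\eta)>t}=c_K+R_K,\quad K>0.
\end{equation}

(i)$\Rightarrow$(ii) Apply \eqref{eq:breiman} to the test functions $k\circ\tau$, with $k$ as above.

(ii)$\Rightarrow$(iii) By \eqref{eq:split}, $R_K=\int\tau^\alpha\diff\sigma-c_K\to0$.

(iii)$\Rightarrow$(i) The left-hand side of \eqref{eq:split} is finite and dominates every $c_K$, so $\int\tau^\alpha\diff\sigma<\infty$. Let the test function $f$ vanish on $\{\tau\leq a\}$. Then
\[
 \limsup_{t\to\infty}g(t)\big|\E[f(T_{\zeta/t}\eta);\zeta\leq\eps t]\big|\leq\|f\|_\infty a^{-\alpha}R_{a/\eps}.
\]
By Lemma~\ref{lem:product}, the part with $\zeta>\eps t$ converges to the integral in \eqref{eq:breiman} restricted to $s>\eps$. Let $\eps\downarrow0$ and use $\mu(\{\tau>a\})<\infty$.
\end{proof}

Thus an independent $\eta$ has the Breiman property exactly when each $Y=\tau(\eta)$ satisfies \eqref{eq:classical}. This also confirms \eqref{eq:necessary}: for large $t$, the probability in \eqref{eq:trunc} is at least $\Prob{a<\zeta\leq b}\Prob{Y>t/a}$ for any fixed $0<a<b$.

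\subsection{Dependent factors}

The counterexamples in this and the next subsection are built by the classical gliding hump method.

\begin{theorem}[Optimal conditional moments]\label{thr:dep}
Let $\varphi:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded, with $\varphi(1)\geq1$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{eq:dep}
 \lim_{K\to\infty}\limsup_{t\to\infty}\,g(t)\,\E\Big[\frac{1}{\varphi(t/\zeta)};\,K<\zeta\leq\frac tK\Big]=0.
\end{equation}
\item On every space $\XX$, the Breiman property holds for every $\eta$ that satisfies \textup{(L)} and for which $\E[\varphi(\tau(\eta))\mid\zeta]$ is essentially bounded for each $\tau\in\sT$.
\item The product $\zeta\eta$ is regularly varying on $\R$, with some normalising function, for every real $\eta$ such that $\Prob{\eta=1\mid\zeta>t}\to1$ and $\E[\varphi(|\eta|)\mid\zeta]$ is essentially bounded.
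\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) Choose $K_0\geq1$ for which the upper limit in \eqref{eq:dep} is finite, and $K_0'$ with $p=\Prob{K_0<\zeta\leq K_0'}>0$. For $K=K_0$ and $t\geq K_0K_0'$, the expectation in \eqref{eq:dep} is at least $p/\varphi(t)$. Hence $g(t)=O(\varphi(t))$.

Let $Y=\tau(\eta)$ and $\E[\varphi(Y)\mid\zeta]\leq C$. For fixed $K\geq1$,
\[
 g(t)\Prob{\zeta Y>t,\ \zeta\leq K}\leq\frac{g(t)}{g(t/K)}\,\frac{g(t/K)}{\varphi(t/K)}\,\E[\varphi(Y);Y>t/K]\to0.
\]
The conditional Markov inequality gives
\[
 \Prob{\zeta Y>t,\ K<\zeta\leq t/K}\leq C\,\E[\varphi(t/\zeta)^{-1};K<\zeta\leq t/K].
\]
Thus \eqref{eq:trunc} holds.

(ii)$\Rightarrow$(iii) Here (L) holds with $\sigma=\delta_1$.

(iii)$\Rightarrow$(i) Assume that \eqref{eq:dep} fails. The upper limit is non-increasing in $K\geq1$, so it exceeds some $c>0$ for all $K$. Choose inductively $1=K_1<t_1<K_2<t_2<\cdots$, tending to infinity, such that, with $I_j=(K_j,t_j/K_j]$,
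\[
 \E[\varphi(t_j/\zeta)^{-1};\zeta\in I_j]>c\Fb(t_j),\qquad \Fb(K_{j+1})\leq\Fb(t_j)/j.
\]
The intervals $I_j$ are disjoint. Given $\zeta=z\in I_j$, let $\eta=-t_j/z$ with probability $1/\varphi(t_j/z)$, which is at most $1/\varphi(K_j)\leq1$. In all other cases let $\eta=1$. Then $\E[\varphi(|\eta|)\mid\zeta]\leq1+\varphi(1)$ and $\Prob{\eta=1\mid\zeta>t}\to1$. In particular, $\Prob{\zeta\eta>t}\sim\Fb(t)$.

The negative values of $\zeta\eta$ are the numbers $-t_j$, and
\[
 \Prob{\zeta\eta<-t_j/2}>c\Fb(t_j),\qquad \Prob{\zeta\eta<-t_j}\leq\Fb(K_{j+1})\leq\Fb(t_j)/j.
\]
So the ratio in \eqref{eq:balance} for $\xi=\zeta\eta$ tends to one along $t_j$ and stays away from one along $t_j/2$. Therefore $\zeta\eta$ is not regularly varying.
\end{proof}

The function $\ell$ is called \emph{almost increasing} if the following condition holds.
\begin{itemize}
\item[(I)] $D=\sup_{1\leq s\leq t}\ell(s)/\ell(t)<\infty$.
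\end{itemize}
In this case
\begin{equation}\label{eq:rI}
 r_t(y)\leq Dy^\alpha/\ell(1),\quad t,y\geq1.
\end{equation}
Indeed, $\ell(1)\leq1$, we have $r_t(y)=y^\alpha\ell(t/y)/\ell(t)$ for $y\leq t$, and $r_t(y)\leq g(t)=t^\alpha/\ell(t)$ for $y>t$.

\begin{corollary}\label{cor:integral}
Condition \eqref{eq:dep} holds for $\varphi(y)=y^{\alpha+\delta}$ with any $\delta>0$. It always implies $\int_1^\infty y^{\alpha-1}\varphi(y)^{-1}\diff y<\infty$, and under \textup{(I)} it is equivalent to this property.
\end{corollary}
\begin{proof}
For $1\leq K<K'$, the monotonicity of $\varphi$ and the regular variation of $\Fb$ give
\[
 g(t)\,\E[\varphi(t/\zeta)^{-1};t/K'<\zeta\leq t/K]\to\int_K^{K'}\alpha y^{\alpha-1}\varphi(y)^{-1}\diff y.
\]
So \eqref{eq:dep} implies that the integral is finite.

Now assume that $r_t(y)\leq\lambda y^\beta$ for all $t,y\geq1$. Split the expectation in \eqref{eq:dep} according to $t/\zeta\in[2^jK,2^{j+1}K)$. For $K\geq2$, this bounds the expression under the limits by
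\[
 \sum_{j\geq0}\frac{\lambda(2^{j+1}K)^\beta}{\varphi(2^jK)}\leq\mathrm{const}\int_{K/2}^\infty\frac{y^{\beta-1}}{\varphi(y)}\diff y.
\]
Under (I) we may take $\beta=\alpha$. For any $\zeta$ we may take $\beta=\alpha+\delta/2$, by Potter's bounds \cite[Theorem~1.5.6]{BGT}.
\end{proof}

In particular, the generalised Breiman lemma of \cite{BMM} holds on all topological spaces.

\subsection{Independent factors}

\subsubsection*{General moment and tail conditions}
Let $\varphi:[0,\infty)\to[0,\infty)$ be non-decreasing, and let $V$ be a random variable in $[0,\infty]$ with $\Prob{V>y}>0$ for all finite $y$. Denote by $\sY(\varphi,V)$ the class of finite random variables $Y\geq0$ such that
\[
 \E\varphi(Y)<\infty,\qquad \Prob{Y>y}=o(\Prob{V>y})\quad\text{as } y\to\infty.
\]
The choice $V=\infty$ gives a pure moment condition, and $\varphi=0$ gives a pure tail condition. For $\lambda\geq0$, put
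\[
 W_{t,\lambda}(v)=\sup_{0\leq y<v}\big(r_t(y)-\lambda\varphi(y)\big)_+,\quad v\in(0,\infty],\qquad W_{t,\lambda}(0)=0.
\]
This function is non-decreasing and left-continuous in $v$. Since $r_t$ is left-continuous and $\varphi$ is non-decreasing, the supremum may be restricted to rational $y$, and
\begin{equation}\label{eq:rW}
 r_t(y)\leq\lambda\varphi(y)+W_{t,\lambda}(y),\quad y\geq0.
\end{equation}

\begin{theorem}\label{thr:ind}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item There exists $\lambda\geq0$ such that $\limsup_{t\to\infty}\E W_{t,\lambda}(V)<\infty$.
\item On every space $\XX$, the Breiman property holds for every $\eta$ that is independent of $\zeta$ and satisfies $\tau(\eta)\in\sY(\varphi,V)$ for all $\tau\in\sT$.
\item The product $\zeta\eta$ is regularly varying on $\R$, with some normalising function, for every real $\eta$ that is independent of $\zeta$, is not a.s.\ zero, and satisfies $|\eta|\in\sY(\varphi,V)$.
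\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) Let $Y=\tau(\eta)$ and $\eps_K=\sup_{y\geq K}\Prob{Y>y}/\Prob{V>y}$, so that $\eps_K\to0$. For all $y\geq0$,
\[
 \Prob{Y>y,\ Y>K}\leq\eps_K\Prob{V>y}.
\]
Each set $\{W_{t,\lambda}>u\}$, $u\geq0$, is empty or of the form $(y,\infty]$ with a finite $y\geq0$. Integrating over $u$ gives $\E[W_{t,\lambda}(Y);Y>K]\leq\eps_K\E W_{t,\lambda}(V)$. By independence and \eqref{eq:rW},
\[
 g(t)\Prob{\zeta Y>t,\ \zeta\leq t/K}\leq\E[r_t(Y);Y>K]\leq\lambda\E[\varphi(Y);Y>K]+\eps_K\E W_{t,\lambda}(V).
\]
This implies \eqref{eq:trunc}.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i) Assume that the upper limit in (i) is infinite for every $\lambda$. We construct numbers $t_m\uparrow\infty$, weights $q_m>0$, and random variables $Y_m\geq0$, each taking finitely many values. Let $t_0=1$. Given these objects for all $j<m$, put
\[
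 A_m=1+\sup_{t\geq1}\sum_{1\leq j<m}q_j\E r_t(Y_j),\qquad \lambda_m=2^mmA_m,\qquad \delta_m=2^{-m}\Fb(t_{m-1}).
\]
Note that $A_m<\infty$, since the $Y_j$ are bounded. Choose $t_m>t_{m-1}+1$ with $\E W_{t_m,\lambda_m}(V)>mA_m/\delta_m$. By monotone convergence, there is a finite set $Q$ of rationals in $(0,\infty)$ such that
\[
 \E\max_{y\in Q,\;y<V}\big(r_{t_m}(y)-\lambda_m\varphi(y)\big)_+>mA_m/\delta_m,
\]
where an empty maximum is zero. Let $Y_m$ be the smallest maximiser if the maximum is positive, and let $Y_m=0$ otherwise. Then $Y_m\leq V$, and $\lambda_m\varphi(Y_m)\leq r_{t_m}(Y_m)$ on $\{Y_m>0\}$. Define $q_m=mA_m/\E r_{t_m}(Y_m)$. It follows that
\[
 q_m<\delta_m,\qquad q_m\E[\varphi(Y_m);Y_m>0]\leq mA_m/\lambda_m=2^{-m}.
\]

Since $\sum q_m<1$, we can take $\eta$, independent of $\zeta$, to be distributed as $(-1)^mY_m$ with probability $q_m$, and to vanish with the remaining probability. Then $\E\varphi(|\eta|)\leq\varphi(0)+1$. Since each $Y_m$ is bounded,
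\[
 \Prob{|\eta|>y}\leq\Prob{V>y}\sum_{m\colon\max Y_m>y}q_m=o(\Prob{V>y}).
\]
Thus $|\eta|\in\sY(\varphi,V)$. Now consider
\[
 g(t_m)\Prob{|\zeta\eta|>t_m}=\sum_{j\geq1}q_j\E r_{t_m}(Y_j).
\]
The $m$th term equals $mA_m$. The earlier terms sum to at most $A_m-1$, and the later ones to at most $g(t_m)\sum_{j>m}\delta_j\leq1$. So the ratio in \eqref{eq:balance} for $\xi=\zeta\eta$ at $t=t_m$ tends to one for even $m$ and to zero for odd $m$. This contradicts (iii).
\end{proof}

\subsubsection*{When the necessary conditions are sufficient}
Say that a condition on $Y$ is \emph{sufficient for $\zeta$} if Theorem~\ref{thr:ind}(ii) holds for the class it defines. By Proposition~\ref{prop:trunc}, this is the same as \eqref{eq:classical} for every $Y$ in the class. Besides (I), we use the following condition, where $\zeta'$ is an independent copy of $\zeta$.
\begin{itemize}
\item[(O)] $\Prob{\zeta\zeta'>t}=O(\Prob{\zeta>t})$ as $t\to\infty$.
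\end{itemize}
It says that $\log\zeta$ is O-subexponential. Condition (O) implies $\E\zeta^\alpha<\infty$ by Fatou's lemma, while (I) implies $\E\zeta^\alpha=\infty$.

\begin{theorem}\label{thr:dich}
\leavevmode
\begin{enumerate}[(a)]
\item The condition $\E Y^\alpha<\infty$ is sufficient for $\zeta$ if and only if \textup{(I)} holds.
\item The condition $\Prob{Y>t}=o(\Fb(t))$ is sufficient for $\zeta$ if and only if \textup{(O)} holds.
\item The two conditions together are sufficient for $\zeta$ if and only if \textup{(I)} or \textup{(O)} holds.
\end{enumerate}
In each case of failure there is a real $\eta$, independent of $\zeta$ and not a.s.\ zero, such that $|\eta|$ satisfies the stated conditions and $\zeta\eta$ is not regularly varying.
\end{theorem}
\begin{proof}
We check Theorem~\ref{thr:ind}(i), which also yields the last claim. Note that $\ell$ is bounded away from zero and infinity on each interval $[1,t_0]$.

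(a) Take $\varphi(y)=y^\alpha$ and $V=\infty$. Under (I), \eqref{eq:rI} gives $W_{t,\lambda}(\infty)\leq1$ for $t\geq1$ and $\lambda=D/\ell(1)$. Conversely, assume that $r_t(y)\leq\lambda y^\alpha+M$ for all $y$ and $t\geq t_0$. The choice $y=t/s$ with $1\leq s\leq t$ gives $\ell(s)/\ell(t)\leq\lambda+M$.

(b) Take $\varphi=0$ and $V=\zeta$. Then $\E W_{t,\lambda}(V)=\E r_t(\zeta)=g(t)\Prob{\zeta\zeta'>t}$.

(c) \textsl{Sufficiency} follows from (a) and (b).

\textsl{Necessity.} Take $\varphi(y)=y^\alpha$ and $V=\zeta$, and assume that $\E W_{t,\lambda}(\zeta)\leq M$ for $t\geq t_0$. If $\E\zeta^\alpha<\infty$, then \eqref{eq:rW} gives $\E r_t(\zeta)\leq\lambda\E\zeta^\alpha+M$, which is (O).

Let $\E\zeta^\alpha=\infty$. We first show that $\ell$ is bounded away from zero. Fix $K$ with $\E[\zeta^\alpha-1;1<\zeta\leq K]>M+1$. By \eqref{eq:rW},
\[
 \E[r_t(\zeta);t/K<\zeta\leq t]\leq M+\lambda t^\alpha\Fb(t/K)=M+\lambda K^\alpha\ell(t/K).
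\]
The left-hand side is at least
\[
 g(t)\Prob{t/\zeta'<\zeta\leq t,\ 1<\zeta'\leq K}=\E[r_t(\zeta')-1;1<\zeta'\leq K],
\]
which exceeds $M+1$ for all large $t$ by bounded convergence. Hence $\ell\geq c>0$ on $[1,\infty)$.

Now let $t\geq t_0$, $1\leq s\leq t$ and $y=t/s$. Then
\[
 M\geq\big(r_t(y)-\lambda y^\alpha\big)_+\Prob{\zeta>y}=\Big(\frac{\ell(s)}{\ell(t)}-\lambda\Big)_+\ell(y).
\]
Thus $\ell(s)/\ell(t)\leq\lambda+M/c$, and (I) holds.
\end{proof}

\begin{remark}
For real variables, the sufficiency of (I) is \cite[Proposition~2.1]{DZ}. Condition (O) is a big-O relaxation of the subexponential density condition of \cite{DZ}, and we claim no novelty for its sufficiency on the half-line. The new part of Theorem~\ref{thr:dich} is that no other factors $\zeta$ are admissible. Part (b) also shows that the Embrechts--Goldie theorem extends to signed $\eta$ exactly under (O).
\end{remark}

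\subsubsection*{Individual pairs}
Every unbounded $Y$ that satisfies \eqref{eq:classical} lies in a class covered by Theorem~\ref{thr:ind}. The argument follows the proof of de la Vall\'ee Poussin's criterion for uniform integrability.

\begin{proposition}
An unbounded $Y\geq0$, independent of $\zeta$, satisfies \eqref{eq:classical} if and only if there is a random variable $V\geq0$, independent of $\zeta$, such that $\Prob{Y>y}=o(\Prob{V>y})$ and $\Prob{\zeta V>t}=O(\Fb(t))$.
\end{proposition}
\begin{proof}
\textsl{Sufficiency} is Theorem~\ref{thr:ind} with $\varphi=0$.

\textsl{Necessity.} By \eqref{eq:classical} and bounded convergence on $\{Y\leq K\}$, we have $\E[r_t(Y);Y>K]\to\E[Y^\alpha;Y>K]$ as $t\to\infty$. For $t\leq t_0$, the left-hand side is at most $g(t_0)\Prob{Y>K}$. Hence there are $K_j$, $j\geq1$, with
\[
 \sup_{t\geq1}\E[r_t(Y);Y>K_j]\leq2^{-j},\qquad\Prob{Y>K_j}\leq2^{-j}.
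\]
Let $V$ have the distribution $\sum_j\Prob{Y\in\cdot\,,\,Y>K_j}$, completed by an atom at zero. Then $\E r_t(V)\leq1$ for $t\geq1$, and $\Prob{V>y}\geq n\Prob{Y>y}$ for $y\geq\max(K_1,\dots,K_n)$.
\end{proof}

\section{Characterisations of regular variation}\label{sec:char}

\subsubsection*{Sequences of normalising constants}
In \cite[Theorem~3.2.7]{BMM}, the sufficiency part of the next result is proved for a completely Hausdorff space, a jointly continuous scaling, a single modulus and a tau-additive limit. Our proof uses the category argument of Kingman \cite{Ki}; see also \cite[Section~1.9]{BGT}.

\begin{theorem}\label{thr:seq}
Let $\XX$ be any topological space with a separately continuous scaling and an ideal generated by a family of moduli. A measure $\nu$ is regularly varying with tail measure $\mu$ if and only if $\mu$ is non-trivial and there are constants $a_n>0$ such that $n\nu(T_{a_n}\,\cdot\,)\to\mu$ vaguely.
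\end{theorem}
\begin{proof}
\textsl{Necessity.} The normalising function $g$ is regularly varying with a positive index, so there are $a_n\to\infty$ with $g(a_n)\sim n$.

\textsl{Sufficiency.} Choose $\tau\in\sT$ with $\mu(\{\tau>0\})>0$, and put $G(t)=\nu(\{\tau>t\})$ and $\chi(s)=\mu(\{\tau>s\})$. Test functions of the form $k\circ\tau$ show that $nG(a_ns)\to\chi(s)$ at all continuity points of $\chi$. In particular, $G$ is not identically zero. If $a_n\leq b$ along a subsequence, then $nG(a_ns)\geq nG(bs)\to\infty$ along it for all small $s$, which is impossible. So $a_n\to\infty$.

We use \cite[Section~VIII.8, Lemma~3]{Fe}: if $G$ is monotone, $a_n\to\infty$, and $nG(a_ns)$ converges on a dense set to a limit that is finite and positive on an interval, then $G$ is regularly varying and the limit is $cs^{-\alpha}$. Here $\alpha>0$, since $\chi$ vanishes at infinity. As $nG(a_n)\to c$, it follows that $a_{n+1}/a_n\to1$.

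Take a continuous $g\sim c/G$ and a test function $f$, and let
\[
 H(t)=g(t)\int f(T_{1/t}x)\,\nu(\mathrm{d}x).
\]
By continuity of the scaling in $t$ and dominated convergence, $H$ is continuous. By continuity in $x$, each $f\circ T_{1/s}$ is a test function, so
\[
 H(sa_n)\to s^\alpha\int f\circ T_{1/s}\diff\mu,\quad s>0.
\]
Fix $\eps>0$. The closed sets
\[
 \{s\in[1,2]\colon|H(sa_n)-H(sa_m)|\leq\eps\text{ for all }m,n\geq N\},\quad N\geq1,
\]
cover $[1,2]$. By Baire's theorem, for some $N$ this set contains an interval $[u,v]$ with $u<v$. Shrink the interval so that $|H(sa_N)-H(ua_N)|\leq\eps$ on it. Then $|H(t)-H(ua_N)|\leq2\eps$ for all $t\in\bigcup_{n\geq N}[ua_n,va_n]$. This union contains a half-line, since $a_n\to\infty$ and $a_{n+1}/a_n\to1$. As $\eps$ is arbitrary, $H(t)$ converges, and its limit is $\lim H(a_n)=\int f\diff\mu$.
\end{proof}

\begin{remark}
Some assumption on the ideal is needed. On $(0,\infty)$ with the ideal of relatively compact sets, let $\nu=\sum_kk^{-2}\delta_{b_k}$ with $b_k=2^{k^2}$, and let $a_n=b_k$ for $k^2\leq n<(k+1)^2$. Then $n\nu(a_n\,\cdot\,)\to\delta_1$. However, $\nu$ is not regularly varying: limits along $t=b_k$ are concentrated at $1$, and limits along $t=2b_k$ at $1/2$.
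\end{remark}

\subsubsection*{Polar decomposition}
The next result is obtained in \cite[Proposition~3.4.2]{BMM} for perfectly normal spaces and tau-additive limits.

\begin{theorem}\label{thr:polar}
Let $\XX$ be any topological space with a continuous scaling and the ideal generated by one modulus $\tau$. A random element $\xi$ is regularly varying if and only if $\tau(\xi)$ has a regularly varying tail with a negative index and the conditional distribution of $T_{1/\tau(\xi)}\xi$ given $\tau(\xi)>t$ converges weakly to a probability measure on $\{\tau=1\}$.
\end{theorem}
\begin{proof}
Write $u(x)=T_{1/\tau(x)}x$ for $\tau(x)>0$. Let $h$ be a bounded continuous function on $\{\tau=1\}$, and let $k$ be a bounded continuous function on $[0,\infty)$ that vanishes near zero. Then $h(u(x))k(\tau(x))$, extended by zero, is a test function. In particular, $u$ is measurable.

\textsl{Necessity.} Approximate $\mathbf{1}_{(1,\infty)}$ by functions $k$. As $\mu(\{\tau=1\})=0$, we obtain
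\[
 g(t)\,\E[h(u(\xi));\tau(\xi)>t]\to\int_{\{\tau>1\}}h\circ u\diff\mu.
\]
The case $h=1$ gives the regular variation of the tail of $\tau(\xi)$. Dividing by this case gives the weak convergence.

\textsl{Sufficiency.} We may condition on $\tau(\xi)>0$. Then $\xi=T_\zeta\eta$ with $\zeta=\tau(\xi)$ and $\eta=u(\xi)$. Condition (L) holds, and \eqref{eq:trunc} is trivial since $\tau(\eta)=1$. Apply Proposition~\ref{prop:trunc}.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Random variables and vectors}

\begin{example}[Logarithmic corrections]
Let $\Fb(t)\sim t^{-\alpha}(\log t)^{-\beta}$ with $\beta\in\R$, and let $\varphi(y)=y^\alpha(\log(e+y))^\gamma$ with $\gamma\geq0$.

(a) \emph{A bounded conditional $\varphi$-moment is sufficient if and only if $\gamma>1$ and $\gamma\geq\beta$.} Splitting the range of $\zeta$ into dyadic intervals turns \eqref{eq:dep} into
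\[
 \lim_{M\to\infty}\limsup_{n\to\infty}\,n^\beta\sum_{k=M}^{n-M}k^{-\beta}(n-k)^{-\gamma}=0.
\]
The terms with $k\geq n/2$ contribute the order $\sum_{j=M}^{n/2}j^{-\gamma}$, and so are negligible exactly when $\gamma>1$. The other terms contribute the order $n^{\beta-\gamma}\sum_{k=M}^{n/2}k^{-\beta}$. For $\gamma>1$, this is negligible exactly when $\gamma\geq\beta$.

(b) \emph{For independent factors, a finite $\varphi$-moment is sufficient if and only if $\gamma\geq\beta$.} Indeed, $r_t(y)\leq\mathrm{const}\cdot y^\alpha(\log(e+y))^{\max(\beta,0)}$ for $t,y\geq1$, and $r_t(t)$ is of the order $t^\alpha(\log t)^\beta$. Apply Theorem~\ref{thr:ind} with $V=\infty$.

(c) \emph{The conditions \eqref{eq:necessary} are sufficient if and only if $\beta\notin(0,1]$.} Condition (I) holds exactly for $\beta\leq0$. Condition (O) requires $\E\zeta^\alpha<\infty$, that is, $\beta>1$. It then follows from
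\[
 \Prob{\zeta\zeta'>t}\leq2\Fb(t)\E[r_t(\zeta);\zeta\leq\sqrt t]+\Fb(\sqrt t)^2,
\]
since $r_t(y)\leq\mathrm{const}\cdot y^\alpha$ for $1\leq y\leq\sqrt t$.

For a Pareto factor, the cost of dependence is therefore the passage from $\gamma=0$ to $\gamma>1$.
\end{example}

\begin{example}[Random matrices]
Let $\xi$ be a non-vanishing regularly varying random vector, and let $A$ be an independent random matrix. Then $A\xi=\zeta\eta$ with $\zeta=\|\xi\|$ and $\eta=A\xi/\|\xi\|$, and (L) holds. Since $\|\eta\|\leq\|A\|$, condition \eqref{eq:trunc} holds whenever $Y=\|A\|$ satisfies \eqref{eq:classical}. So the usual moment of order $\alpha+\delta$ can be replaced by any condition on $\|A\|$ allowed by Theorem~\ref{thr:ind}.
\end{example}

\subsection{Random closed sets}

A \emph{selection} of a random closed set $X$ in $\R^d$ is a random vector that belongs to $X$ almost surely. It is conjectured in \cite[Section~4.7]{BMM}, in the example on the Steiner point, that every regularly varying $X$ has a selection that is regularly varying on some non-trivial ideal.

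Let $\sC$ be a family of non-empty closed sets in $\R^d$ that is invariant under linear scaling. Assume that $\sC$ has a metrisable topology in which the scaling and the distances $F\mapsto\dmet(x,F)$, $x\in\R^d$, are continuous. Let $\tau$ be a modulus on $\sC$ such that
\begin{equation}\label{eq:dist}
 \dmet(0,F)\leq C\tau(F),\quad F\in\sC,
\end{equation}
for a constant $C$. This covers the two basic ideals of \cite{BMM}. These are $\mathfrak{K}_0$, on compact sets with the Hausdorff metric and $\tau(F)=\max_{x\in F}\|x\|$, and $\mathfrak{F}^0$, on closed sets with the Fell topology and $\tau(F)=\dmet(0,F)$. The proof below adapts the construction of Kuratowski and Ryll-Nardzewski \cite{KRN}.

\begin{theorem}
If a random set $X$ in $\sC$ is regularly varying on the ideal generated by $\tau$, then it has a selection that is a Borel function of $X$ and is regularly varying in $\R^d$ with the same normalising function.
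\end{theorem}
\begin{proof}
By Theorem~\ref{thr:polar}, $\zeta=\tau(X)$ has a regularly varying tail, and the distribution of $\zeta^{-1}X$ given $\zeta>t$ converges to a probability measure $\sigma$ on $S=\{\tau=1\}$. By homogeneity, $\{0\}\notin S$. So there is $z\in\QQ^d\setminus\{0\}$ with $\sigma(\{F\colon\dmet(z,F)<\|z\|/8\})>0$. Choose $\eps_0\in(\|z\|/8,\|z\|/4)$ and $\eps_n\in(0,2^{-n}\eps_0)$, $n\geq1$, such that
\begin{equation}\label{eq:generic}
 \sigma(\{F\colon\dmet(x,F)=\eps_n\})=0,\quad x\in\QQ^d,\ n\geq0.
\end{equation}
This excludes only countably many values.

Enumerate $\QQ^d$ starting with $z$. For $F\in S$, let $s_0(F)$ be the first $x$ with $\|x\|\leq C+1+\|z\|$ and $\dmet(x,F)<\eps_0$; it exists by \eqref{eq:dist}. Let $s_{n+1}(F)$ be the first $x$ with $\|x-s_n(F)\|<\eps_n$ and $\dmet(x,F)<\eps_{n+1}$; it exists since $\dmet(s_n(F),F)<\eps_n$. The Borel maps $s_n$ converge uniformly to a bounded map $s$ with $s(F)\in F$ and $\|s-s_0\|<\|z\|/2$. In particular, $s(F)\neq0$ if $\dmet(z,F)<\eps_0$, and so $\sigma(\{s\neq0\})>0$.

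If $F$ lies outside all the null sets in \eqref{eq:generic}, then each $s_n$ is constant near $F$, being determined by finitely many strict inequalities. Hence $s$ is continuous $\sigma$-almost everywhere.

On $\{\zeta=0\}$ we have $0\in X$ by \eqref{eq:dist}, and we select the origin. On $\{\zeta>0\}$ we select $\zeta\eta$, where $\eta=s(\zeta^{-1}X)$. By the continuous mapping theorem, $\eta$ satisfies (L) with the limit being the pushforward of $\sigma$ under $s$. Since $\eta$ is bounded, Proposition~\ref{prop:trunc} applies.
\end{proof}

Without \eqref{eq:dist}, the conjecture fails. The diameter generates the ideal $\mathfrak{K}_{(0)}$ of \cite{BMM}. In the next result we allow all ideals on $\R^d$ admitted in \cite[Definition~3.2.1]{BMM}, namely the topologically and scaling consistent ones. The union of such an ideal is an open cone $O$, and the ideal contains all compact subsets of $O$. So all continuous functions with compact support in $O$ are test functions.

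\begin{theorem}
There is a random compact convex set in $\R^d$ that is regularly varying on the ideal generated by the diameter, while none of its selections is regularly varying on any topologically and scaling consistent ideal.
\end{theorem}
\begin{proof}
Let $N$, $U$ and $\rho$ be independent, where $\Prob{N=n}=2^{-n}$ for $n\geq1$, $U$ is uniform on the unit sphere, and $\Prob{\rho>t}=t^{-2}$ for $t\geq1$. According to an independent fair coin, let $X$ be the singleton $\{2^NU\}$ or the ball of radius $\rho$ centred at the origin. Test functions for the diameter vanish on singletons, so $X$ is regularly varying with normalising function $t^2$.

Assume that a selection $\xi$ is regularly varying on an ideal with union $O$, with normalising function $g$ and tail measure $\mu$. If $0\in O$, then $g(t)\E f(\xi/t)\to\infty$ for a test function with $f(0)=1$, which is impossible. So $0\notin O$.

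Take a compact set $B\subset O$ of unit vectors with $\Prob{U\in B}>0$. Let $f\geq0$ be continuous, compactly supported in $O$, and equal to one on $\{su\colon1\leq s\leq2,\ u\in B\}$. For $t\geq2$, choosing $n$ with $t\leq2^n\leq2t$ shows that $\E f(\xi/t)\geq\Prob{U\in B}/(4t)$. Hence $g(t)=O(t)$.

It follows that, for every continuous $f$ with compact support in $O$, the event that $X$ is the ball contributes $O(t\cdot t^{-2})$ to $g(t)\E f(\xi/t)$. Taking $t=2^n$, we see that $\mu$ is concentrated on the spheres of radii $2^k$, $k\in\mathbb{Z}$. Taking $t=2^{n+1/2}$, we see that it is concentrated on the spheres of radii $2^{k+1/2}$. Therefore $\mu=0$, a contradiction.
\end{proof}

\end{document}
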